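\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\begin{document}

\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\Q{{\mathbb Q}}
\def\Alt{{\rm Alt}} \def\Sym{{\rm Sym}} \def\Ker{{\rm Ker}\,}
\def\Hom{{\rm Hom}} \def\Id{{\rm Id}} \def\supp{{\rm supp}\,}
\def\st{{\rm st}} \def\lk{{\rm lk}}
\def\cA{{\mathcal A}} \def\cF{{\mathcal F}} \def\cM{{\mathcal M}} \def\cO{{\mathcal O}}
\def\wh{\widehat} \def\ov{\overline}

\title{\bf Profinite completions of irreducible Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the profinite completion of an infinite irreducible Coxeter group $W$ is directly indecomposable and that, if $W$ is not affine, so are all its open subgroups. In the latter case every non-trivial subnormal subgroup of an open subgroup has trivial centralizer, and the completion is an inverse limit of finite groups having a unique, non-abelian, minimal normal subgroup. These results contain the indecomposability theorem of Paris for the discrete groups.

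\medskip\noindent
For an arbitrary Coxeter group we also locate the direct products inside the completion. A group generated by two commuting infinite closed subgroups is virtually projective, or is virtually conjugate into the closure of a parabolic subgroup which is affine or is a product of two infinite parabolic subgroups. Finally, we show that the Remak decomposition of the completion is unique, and that its open subgroups determine the completions of the non-spherical and non-affine components up to commensurability.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a Coxeter graph with finite vertex set $S$ and Coxeter matrix $(m_{s\,t})$, and let $W$ be the associated Coxeter group. It acts faithfully on the real vector space $V$ with basis $\{\alpha_s; s\in S\}$ and preserves the {\it canonical form} $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{s\,t})$. The group is {\it irreducible} when $\Gamma$ is connected. A connected graph is {\it spherical} when the form is positive definite, that is, when $W$ is finite, and {\it affine} when the form is positive semidefinite and degenerate. A subset $X$ of $S$ spans a subgraph $\Gamma_X$ and generates a subgroup $W_X$, whose conjugates are the {\it parabolic subgroups}. Our general reference is \cite{Bou}.

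A group is {\it indecomposable} if it is not the direct product of two non-trivial subgroups. An infinite group is {\it strongly indecomposable} if this holds for each of its finite index subgroups. Paris \cite{Par} proved that an irreducible non-spherical Coxeter group is indecomposable, and is strongly indecomposable if it is not affine. He deduced that every Coxeter group has an essentially unique decomposition into indecomposable factors. Nuida \cite{Nui} extended the first statement to infinite rank, and de Cornulier and de la Harpe \cite{CorHar} gave a proof by Zariski density. The non-affine groups were later shown to contain rank one isometries \cite{CapFuj}, and a recent theorem of Chifan \cite{Chi} implies that their von Neumann algebras are prime.

The object of this paper is to show that irreducibility is already visible in the finite quotients of $W$. We denote by $\wh W$ the profinite completion of $W$. Since $W$ embeds in $\wh W$, a decomposition of $W$ gives a decomposition of $\wh W$. For general groups the converse is false. The group $SL_3(\Z)$ is strongly indecomposable and Zariski dense in a simple algebraic group, but its completion is $\prod_p SL_3(\Z_p)$. Platonov and Tavgen \cite{PlaTav} found finitely generated subgroups of a product of two free groups which are not products of infinite groups, although their completions are.

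We prove that $\wh W$ is indecomposable if $\Gamma$ is connected and non-spherical. If moreover $\Gamma$ is not affine, we prove that
\begin{itemize}
\item $\wh W$ is strongly indecomposable,
\item if $G$ is any subgroup of $\wh W$ with open closure, then every non-trivial subnormal subgroup of $G$ has trivial centralizer in $\wh W$,
\item every homomorphism from $W$ to a finite group factors through a finite quotient of $W$ which has a unique minimal normal subgroup, this subgroup being non-abelian
\end{itemize}
(see Theorem 4.1). The theorem of Paris follows. In the non-affine case it extends to every finitely generated residually finite group having the same finite quotients as $W$. Triviality of the centralizers of subnormal subgroups has been studied in \cite{MST} for the profinite groups of anabelian geometry.

None of the hypotheses can be removed. The completion of an affine group has an open subgroup $\wh\Z^d=\prod_p\Z_p^d$. In contrast with the discrete case, finite rank is also needed. Indeed, let $\Gamma$ be the infinite path $s_0,s_1,s_2,\dots$ whose first edge is labeled by $\infty$. The $s_i$, $i\ge1$, generate an infinite symmetric group, so they become equal in every finite quotient, and $\wh W$ is $\Z/2\Z\times\Z/2\Z$.

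One may then ask which closed subgroups of $\wh W$, of any index, are direct products. There are two evident sources. Call $X\subset S$ {\it wide} if $\Gamma_X$ has no spherical component and is either disconnected or affine with at least three vertices. The closures of the corresponding parabolic subgroups are the first source. The second consists of the {\it projective} profinite groups, that is, those whose Sylow subgroups are all free pro-$p$ groups. These are the closed subgroups of free profinite groups \cite{RibZal}, and the product of two of them with coprime orders is again projective. We show that, up to finite index, there is no other source (see Theorem 3.1). This gives a profinite form of Krammer's theorem on centralizers of essential elements \cite{Kra}, which is the main tool of \cite{Par}.

The closest earlier results are the following. Hughes, M\"oller and Varghese \cite{HMV} proved that $\wh W$ determines the finite part of $W$, its affine part, and the completion of the product of the remaining components. Theorems 5.1 and 6.1 separate these remaining components. Wilton and Zalesskii \cite{WilZal} proved that the completion of a hyperbolic virtually compact special group does not contain $\wh\Z^2$. Casals-Ruiz, Pintonello and Zalesskii \cite{CPZ} described the centralizers in the completions of right-angled Artin groups.

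Our proofs use the virtual embedding of $W$ in a right-angled Coxeter group, due to Haglund and Wise \cite{HagWis2}, together with a virtual retraction onto its image. The existence of such a retraction is stated, for a larger class of groups, by Genevois \cite{Gen}. The canonical completion of \cite{HagWis1} provides one when $W$ acts cocompactly on its Niblo--Reeves cube complex, but this fails as soon as $\Gamma$ has a connected affine subgraph with at least three vertices (see \cite{CapMuh}). We need a retraction with additional properties for every $\Gamma$, and we construct it in Section 2.

\section{A virtual retraction}

Let $\Phi=\Phi^+\sqcup-\Phi^+$ be the root system, and let $r_\beta$ be the reflection associated with a root $\beta$. For $X\subset S$, let $\Phi_X$ be the set of roots with support in $X$, and let $X^\perp$ be the set of elements of $S\setminus X$ which commute with $X$. Set $D(\beta)=\{w\in W;\ \beta\in w\Phi^+\}$. Two roots $\beta,\gamma$ are {\it nested} if one of $D(\beta)$, $D(\gamma)$ contains the other. They {\it cross} if $|\langle\beta,\gamma\rangle|<1$. We shall use the following known facts.

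{\bf Proposition 2.1.} {\it
\begin{enumerate}
\item {\rm (\cite{Bri}, \cite{Kra}).} A positive root has connected support and its non-zero coordinates are at least $1$. A bounded subset of $V$ contains finitely many roots.
\item {\rm (\cite{BriHow}, \cite{Kra}).} Two roots $\beta,\gamma$ are nested if and only if $\langle\beta,\gamma\rangle\ge1$.
\item {\rm (See \cite{Par}, Proposition 4.2).} An intersection of parabolic subgroups is parabolic, and every finite subgroup lies in a finite parabolic subgroup. Hence there are finitely many conjugacy classes of torsion elements and finitely many orbits of pairs of crossing roots.
\item {\rm (\cite{Deo}).} If $\Gamma_X$ is connected and non-spherical, then the normalizer of $W_X$ is $W_X\times W_{X^\perp}$, and the proper parabolic subgroups of $W_X$ have infinite index in $W_X$.
\end{enumerate}}

Let $\cO$ be the ring generated by the numbers $2\cos(\pi/m_{s\,t})$. It is a free $\Z$-module of finite rank, and $\Phi\subset\cO^S$. Fix an integer $q\ge5$, and let $N$ be the kernel of the action of $W$ on $(\cO/q\cO)^S$. The {\it label} of a root $\beta$ is the pair $\pm\beta$ modulo $q$. Let $\cA$ be the finite set of labels. Let $C$ be the right-angled Coxeter group generated by $\cA$ in which two generators commute if they are the labels of two crossing roots. For $I\subset\cA$, we denote by $C_I$ the subgroup generated by $I$.

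For $w=s_1\cdots s_l$, let $\iota(w)\in C$ be the product of the labels of $\alpha_{s_1}$, $s_1\alpha_{s_2}$, \dots, $s_1\cdots s_{l-1}\alpha_{s_l}$. This does not depend on the expression of $w$, since a braid move reverses a sequence of pairwise crossing roots. The group $W/N$ acts on $C$ by permuting the labels, and $\iota(ww')=\iota(w)\,{}^w\iota(w')$. So $\iota$ is a homomorphism on $N$, and
\begin{equation}\label{conj}
\iota(wnw^{-1})=\iota(w)\,{}^w\iota(n)\,\iota(w)^{-1}\qquad(w\in W,\ n\in N).
\end{equation}

{\bf Theorem 2.2.} {\it For every sufficiently large $q$, the group $N$ is torsion free, crossing roots have distinct labels, and there exist a finite index subgroup $C_0$ of $C$ containing $\iota(N)$ and homomorphisms $\rho:C_0\to N$ and $\rho^+:C_0\to C$ with the following properties.
\begin{enumerate}
\item On $N$ we have $\rho\iota=\Id$ and $\rho^+\iota=\iota$.
\item Let $I\subset\cA$, $g\in C$, and $L=C_0\cap gC_Ig^{-1}$. Then $\rho^+(L)$ is conjugate into $C_I$, and it is finite if $\rho(L)$ is finite.
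\end{enumerate}}

We first recall the cube complex of Niblo and Reeves \cite{NibRee}. Let $\Omega$ be the set of the subsets $x$ of $\Phi$ which contain exactly one root of each pair $\pm\beta$, differ from $\Phi^+$ by a finite set, and satisfy
\[
\beta\in x \ \text{ and }\ D(\beta)\subset D(\gamma)\quad\Longrightarrow\quad\gamma\in x\,.
\]
Set $o=\Phi^+$. The elements $wo$ are the {\it chambers}. A root $\beta\in x$ is {\it flippable} at $x$ if replacing it by $-\beta$ gives an element of $\Omega$, or equivalently if $D(\beta)$ is minimal among the $D(\gamma)$, $\gamma\in x$. The flips are the edges of a locally finite CAT(0) cube complex with vertex set $\Omega$. Its squares come from pairs of crossing roots, and a shortest path from $x$ to $x'$ flips exactly the roots of $x\setminus x'$. In particular, the product in $C$ of the labels along a path depends only on its endpoints. Note also that
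\begin{equation}\label{carrier}
\text{if $\beta$ is flippable at $x$ and at $x'$, then every $\gamma\in x\setminus x'$ crosses $\beta$,}
\end{equation}
because each of the four pairs $\{\pm\beta,\pm\gamma\}$ is then contained in an element of $\Omega$.

A {\it flat} is a set $F=w\Phi_X$, where $\Gamma_X$ is connected and affine and $|X|\ge3$. It is {\it standard} if $F=\Phi_X$. We denote by $F^\perp$ the set of roots orthogonal to $F$. The roots of $F$ are the half-spaces of a Euclidean reflection arrangement, whose walls form $r$ families of equally spaced parallel hyperplanes. Let $e$ be an upper bound for $r$ over all flats.

Define $\Omega_F$ like $\Omega$, using only the roots of $F$. An element of $\Omega_F$ is the choice of a gap in each family, so $\Omega_F\simeq\Z^r$, and a flip changes one coordinate by $\pm1$. For $x\in\Omega$ we set $x_F=x\cap F\in\Omega_F$. The elements $(wo)_F$ are the {\it alcoves}. They form a set at finite Hausdorff distance from a rational affine subspace $U_F$ of $\R^r$ of dimension $|X|-1$. The {\it defect} of $\xi\in\Omega_F$ is its $\ell^1$-distance to the set of alcoves, and $d_F(x)$ denotes the defect of $x_F$. We write $x[\xi]=(x\setminus F)\cup\xi$, and we say that $x$ {\it lies on} $F$ if $x[\xi]\in\Omega$ for all $\xi\in\Omega_F$.

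The next two lemmas show that one can go far from the chambers only along flats. They are close in spirit to the results of Caprace \cite{Cap}.

{\bf Lemma 2.3.} {\it With finitely many exceptions, a positive root $\beta$ such that $\langle\beta,\alpha_s\rangle<1$ for all $s\in S$ belongs to a standard flat.}

{\bf Proof.} Suppose that $(\beta_i)$ is a sequence of distinct exceptions. Write $\|\cdot\|$ for the sum of the coordinates. Then $\|\beta_i\|\to\infty$, and we may assume that $\beta_i/\|\beta_i\|$ converges to a vector $\delta$. This vector is non-zero and isotropic, has non-negative coordinates, and satisfies $\langle\delta,\alpha_s\rangle\le0$ for all $s$. Hence $\langle\delta,\alpha_s\rangle=0$ for all $s$ in the support $X$ of $\delta$.

Let $0<\varepsilon<1$. For large $i$ we have $\beta_i=(1-\varepsilon)\|\beta_i\|\delta+\eta_i$, where $\eta_i$ has non-negative coordinates and $\|\eta_i\|=\varepsilon\|\beta_i\|$. Thus
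\[
1=\langle\beta_i,\beta_i\rangle\le\|\beta_i\|\big((1-\varepsilon)\langle\beta_i,\delta\rangle+\varepsilon\big)\,.
\]
So the non-positive numbers $\langle\beta_i,\delta\rangle$ tend to $0$. As the non-zero coordinates of $\beta_i$ are at least $1$, for large $i$ the support of $\beta_i$ contains no vertex of $S\setminus X$ adjacent to $X$. This support is connected and contains $X$, so it equals $X$. Now $\Gamma_X$ is connected and has a positive vector in its radical, hence it is affine. Finally $|X|\ge3$, because in type $\tilde A_1$ every positive root has product $1$ with a simple root. Thus $\beta_i$ belongs to a standard flat, a contradiction. \qed

{\bf Lemma 2.4.} {\it There is an integer $R\ge0$ for which the following holds, where a flat $F$ is called {\rm deep} at $x$ if $d_F(x)>R$.
\begin{enumerate}
\item If $F$ is deep at $x$, then $x$ lies on $F$. The roots flippable at $x$ are those flippable at $x_F$ in $\Omega_F$ together with some roots of $F^\perp$, and the latter are flippable at every $x[\xi]$.
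\item If $F$ is deep at $x$ and $x$ lies on a flat $F'\ne F$, then $F'\subset F^\perp$. In particular, the flats deep at $x$ are pairwise orthogonal, hence disjoint and finite in number.
\item For each $k$, the elements $x\in\Omega$ such that $d_F(x)\le k$ for all $F$ form finitely many $W$-orbits.
\end{enumerate}}

{\bf Proof.} We may assume that $F=\Phi_X$. Let $\delta$ be a positive vector in the radical of $\Gamma_X$, and let $\gamma$ be a positive root outside $F\cup F^\perp$. Its support contains a vertex of $S\setminus X$ adjacent to $X$, so $\langle\gamma,\delta\rangle\le-c$ for a constant $c>0$. Moreover $D(\gamma)$ contains $W_X$, so that
\begin{equation}\label{inward}
D(\gamma)\not\subset D(\beta)\quad\text{and}\quad D(\beta)\not\subset D(-\gamma)\qquad\text{for all }\beta\in F\,.
\end{equation}
Suppose that $-\gamma\in x$. The linear form $p=\langle\gamma,\cdot\rangle/\langle\gamma,\delta\rangle$ on the span of $F$ satisfies $p(\delta)=1$, so it is a point of the Euclidean space on which $W_X$ acts. If $\beta\in F$ and $p(\beta)\ge1/c$, then $\langle-\gamma,\beta\rangle\ge1$. By \eqref{inward} we get $D(-\gamma)\subset D(\beta)$, hence $\beta\in x$. Thus $x_F$ differs from an alcove whose closure contains $p$ only in walls at bounded distance from $p$. So $d_F(x)\le R_0$ for a constant $R_0$.

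Consequently, if $d_F(x)>R_0$, then $x$ agrees with $\Phi^+$ outside $F\cup F^\perp$. By \eqref{inward}, and since the roots of $F$ cross those of $F^\perp$, the element $x$ then lies on $F$. Flipping a root outside $F$ does not change $d_F$, so the same two conclusions hold after such a flip. This proves Part 1 for any $R\ge R_0$.

Take $R=R_0+e$. The parabolic subgroups associated with distinct flats $F,F'$ intersect in a proper parabolic subgroup of one of them, which is finite. So $F$ and $F'$ share at most $e$ walls. Under the hypotheses of Part 2, all the $x[\xi']$, $\xi'\in\Omega_{F'}$, therefore satisfy $d_F>R_0$, and agree outside $F\cup F^\perp$. Thus $F'\subset F\cup F^\perp$. Since $F'$ is irreducible and is not contained in $F$, we get $F'\subset F^\perp$.

Now let $x$ be as in Part 3. We may assume that $o$ is a chamber nearest to $x$. Then $\alpha_s\in x$ for all $s$, for otherwise the chamber $s\Phi^+$ would be nearer. Let $\beta\in\Phi^+\setminus x$. We have $s\in D(\beta)\setminus D(\alpha_s)$, and $D(\alpha_s)\not\subset D(\beta)$ because $\alpha_s\in x$. Hence $\langle\beta,\alpha_s\rangle<1$ for all $s$. By Lemma 2.3, it remains to see that there are finitely many possibilities for $x_F$ when $F=\Phi_X$ is standard. As $x_F$ contains every $\alpha_s$, $s\in X$, an alcove within distance $k$ of $x_F$ lies in a bounded neighborhood of each of these half-spaces. So it lies in a fixed simplex, which contains finitely many alcoves. \qed

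{\bf Proof of Theorem 2.2.} Call two distinct roots {\it adjacent} if they are flippable at a same element of $\Omega$.

{\bf Assertion 1.} {\it There are finitely many $W$-orbits of adjacent pairs.}

Let $\beta,\gamma$ be flippable at $x$. If one of them belongs to a flat $F$ deep at $x$, then by Lemma 2.4 they cross or they define consecutive parallel walls of $F$. Such pairs form finitely many orbits. Otherwise, for each deep $F$, replace $x_F$ by an element of defect $R+1$. By Lemma 2.4 the two roots remain flippable, and all the defects are now at most $R+1$. We conclude by Lemma 2.4.3 and local finiteness.

For all large $q$ the following conditions are therefore satisfied.
\begin{itemize}
\item[(a)] $N$ is torsion free, and crossing or adjacent roots have distinct labels.
\item[(b)] If $\beta,\gamma$ are adjacent and do not cross, then $2\langle\beta,\gamma\rangle\not\equiv2\langle\beta',\gamma'\rangle$ modulo $q$ for all crossing pairs $\beta',\gamma'$. So adjacent roots with commuting labels cross.
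\item[(c)] An element of $N$ which stabilizes a flat $F$ acts on $\Omega_F$ as a translation parallel to $U_F$.
\end{itemize}
For (c), note that the stabilizer of $\Phi_X$ is $W_X\times W_{X^\perp}$. The linear part of the Euclidean isometry induced by an element $w$ of this group is determined by the matrix $(2\langle w\alpha_s,\alpha_t\rangle)_{s,t\in X}$, which takes finitely many values.

A label $v$ is {\it active} at $x$ if it is the label of a root flippable at $x$. This root is unique by (a), and we denote by $x\cdot v$ the result of the flip. If $v$ is not active, we set $x\cdot v=x$. Clearly $(x\cdot v)\cdot v=x$. If $v'$ commutes with $v$, then by (b) it is active at $x$ if and only if it is active at $x\cdot v$, and the two operations commute. So we have a right action of $C$ on $\Omega$ which commutes with $N$. This is the canonical completion of Haglund and Wise. However, $N\backslash\Omega$ may be infinite. We shall make it finite by rolling up each $\Omega_F$ in the directions transverse to $U_F$.

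The labels along each family of parallel walls of a flat are periodic. Let $\ell$ be a common period, and set $R'=R+e\ell+2$. For each flat $F$, choose a subgroup $\Lambda_F$ of $\ell\Z^r$ which spans a complement to the direction of $U_F$ and contains no non-zero multiple of a coordinate vector. Its translations preserve the labels. Call $\xi\in\Omega_F$ {\it reduced} if its image in $\R^r/U_F$ lies in a fixed half-open fundamental parallelepiped of $\Lambda_F$ centered at $U_F$. Each $\Lambda_F$-orbit contains exactly one reduced element, and the reduced elements have bounded defect. After multiplying $\Lambda_F$ and the parallelepiped by a large integer, every element of defect at most $R'$ is reduced. By (c), these choices can be made $N$-equivariantly. Set
\[
Y=\{x\in\Omega;\ x_F\text{ is reduced for all }F\}\,.
\]
This set contains the chambers, and $N\backslash Y$ is finite by Lemma 2.4.3. By Lemma 2.4.2,
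\begin{equation}\label{stay}
\text{if $y\in Y$ lies on $F$ and $\xi\in\Omega_F$ is reduced, then $y[\xi]\in Y$.}
\end{equation}

Let $\bar d_F(x)$ be the least defect of an element of $x_F+\Lambda_F$. For $k\ge R$, write $x\sim_kx'$ if there is a set $\cF$ of flats such that $x$ and $x'$ agree outside their union, and $x'_F\in x_F+\Lambda_F$ and $\bar d_F(x)>k$ for all $F\in\cF$. The flats of $\cF$ are deep at both $x$ and $x'$. Since the flats deep at a same element are disjoint, $\sim_k$ is an equivalence relation. Distinct elements of $Y$ are not equivalent.

{\bf Assertion 2.} {\it If $x\sim_Rx'$, then the same labels are active at $x$ and $x'$, and $x\cdot v$, $x'\cdot v$ differ by the same translations as $x$, $x'$. In particular, $x\sim_{R+1}x'$ implies $x\cdot v\sim_Rx'\cdot v$.}

Changing one flat at a time, we may assume that $\cF=\{F\}$. The assertion then follows from Lemma 2.4.1, since $\Lambda_F$ preserves the labels.

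{\bf Assertion 3.} {\it There is a right action $\star$ of $C$ on $Y$, commuting with $N$, such that $y\star v\sim_{R+1}y\cdot v$ for all $y\in Y$ and $v\in\cA$.}

If $y\cdot v\in Y$, set $y\star v=y\cdot v$. Otherwise $\xi=(y\cdot v)_F$ is not reduced for some flat $F$, which must contain the flipped root. If $\xi+\lambda$ had defect less than $R'$ for some $\lambda\in\Lambda_F$, then $\xi+\lambda$ and $y_F+\lambda$ would both be reduced. This would give $\lambda=0$, a contradiction. Hence
\begin{equation}\label{far}
\bar d_F(y\cdot v)\ge R'\,.
\end{equation}
So $F$ is deep at $y$, and is therefore unique. Set $y\star v=y[\xi']$, where $\xi'$ is the reduced element of $\xi+\Lambda_F$. We say that a {\it correction} occurs in $F$. We have $y\star v\in Y$ by \eqref{stay}, and $y\star v\sim_{R+1}y\cdot v$ by \eqref{far}. By Assertion 2, $(y\star v)\star v'\sim_R(y\cdot v)\cdot v'$ for all $v,v'$. So the relations $vv=1$ and $vv'=v'v$ pass from $\Omega$ to $Y$.

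For $y\in Y$ and a word $g$ in $\cA$, apply the letters of $g$ successively to $y$ by means of $\star$, and let $\tau^\star(y,g)\in C$ be the product of those which are active when they are applied. By Assertion 2, applying $v$ does not change the activity of the labels which commute with $v$. So $\tau^\star(y,g)$ depends only on $Ny$ and on the element $g$ of $C$, and
\[
\tau^\star(y,gg')=\tau^\star(y,g)\,\tau^\star(y\star g,g')\,.
\]
Define $\tau(x,g)$ likewise for the action on $\Omega$. It is the product of the labels along a path from $x$ to $x\cdot g$, so it depends only on these two elements.

Let $C_0=\{g\in C;\ o\star g\in No\}$, a finite index subgroup of $C$. For $g\in C_0$, define $\rho(g)\in N$ by $o\star g=\rho(g)o$, and set $\rho^+(g)=\tau^\star(o,g)$. These maps are homomorphisms. For $n\in N$, the word defining $\iota(n)$ follows a path of chambers from $o$ to $no$, with all letters active and no correction. This proves Part 1.

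Let $L=C_0\cap gC_Ig^{-1}$, $y=o\star g$ and $h=\tau^\star(o,g)$. If $l=gkg^{-1}\in L$, then $y\star k=\rho(l)y$ and $\rho^+(l)=h\,\tau^\star(y,k)\,h^{-1}$. Thus $\rho^+(L)\subset hC_Ih^{-1}$. If $\rho(L)$ is finite, then so is the orbit $y\star C_I$, because $g^{-1}Lg$ has finite index in $C_I$. So Part 2 follows from the next assertion.

{\bf Assertion 4.} {\it If $O=y\star C_I$ is finite, then $\{\tau^\star(y,k);\ k\in C_I\}$ is finite.}

Let $\cF$ be the set of flats in which a correction occurs for some $z\in O$ and $v\in I$. Fix such $F$ and $z$. By \eqref{far} we have $\bar d_F(z)\ge R'-1$, so $z$ lies on $F$. Suppose that all the walls of some family of $F$ have their labels in $I$, and let $\epsilon$ be the corresponding coordinate vector. By \eqref{stay}, $O$ contains all the $z[\xi_n]$, where $\xi_n$ is the reduced element of $z_F+n\epsilon+\Lambda_F$. These are pairwise distinct by the choice of $\Lambda_F$, a contradiction.

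So, in each family of $F$, any $\ell$ consecutive walls include one whose label is not in $I$. Apply a word in $I$ to $z$. The flips move $z_F$, modulo $\Lambda_F$, by less than $\ell$ in each coordinate. A correction in another flat does not affect $F$ as long as $F$ is deep, by Lemma 2.4.2. By induction on the length of the word, we get $\bar d_F\ge R'-1-e\ell>R$ on the whole of $O$. In particular $\cF$ is finite.

Assertion 2 and a second induction now show that $y\cdot k\sim_Ry\star k$, by means of the set $\cF$, and that $\tau(y,k)=\tau^\star(y,k)$, for all $k\in C_I$. Outside the flats of $\cF$, the element $y\cdot k$ agrees with an element of $O$. For $F\in\cF$, the element $(y\cdot k)_F$ is within distance $e\ell$ of $y_F$. Hence $y\cdot C_I$ is finite, and $\tau(y,k)$ takes finitely many values. \qed

From now on $q$ is as in Theorem 2.2. The continuous extensions of $\iota,\rho,\rho^+$ to the profinite completions are denoted by the same letters, and a bar denotes a closure.

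{\bf Corollary 2.5.} {\it The map $\iota:\wh N\to\wh C$ is injective. If $G$ is a torsion free finite index subgroup of $W$, then $\wh G$ is torsion free.}

{\bf Proof.} The first statement follows from $\rho\iota=\Id$. Recall that a group is {\it good} if it has the same cohomology as its completion with coefficients in every finite module. Right-angled Coxeter groups, being virtually compact special, are good, and goodness passes to retracts and to commensurable groups (see \cite{MinZal}). So $G$ is good (compare \cite{HMV}). Since $G$ has finite cohomological dimension, so has $\wh G$, which is therefore torsion free. \qed

\section{Commuting subgroups}

{\bf Theorem 3.1.} {\it Let $W$ be a Coxeter group, and let $A,B$ be two infinite closed subgroups of $\wh W$ which commute. Then $AB$ has an open subgroup which is projective, or is contained in a conjugate of $\ov{W_X}$ for some wide $X\subset S$.}

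An element of $W$ is {\it essential} if no proper parabolic subgroup contains it. Krammer proved that, if $\Gamma$ is connected, non-spherical, and non-affine, then an essential element generates a finite index subgroup of its centralizer (\cite{Kra}, Corollary 6.3.10). Taking $A=\ov{\langle u\rangle}$ and $B=Z_{\wh W}(u)$ in Theorem 3.1, we obtain the following counterpart.

{\bf Corollary 3.2.} {\it Assume that $\Gamma$ is connected, non-spherical, and non-affine. Let $u\in\wh W$ be such that no power $u^k$, $k\ge1$, is conjugate into the closure of a proper parabolic subgroup. Then the centralizer of $u$ in $\wh W$ is virtually projective.}

We begin with the right-angled group $C$. For $I\subset\cA$, let $\pi_I:\wh C\to\wh C_I$ be the retraction which kills the other generators. If a closed subgroup $G$ of $\wh C$ lies in $\wh C_I$ and in a conjugate of $\wh C_J$, then, applying $\pi_I$, we see that it lies in a conjugate of $\wh C_{I\cap J}$. So, for any closed subgroup $G$, there is a smallest $I$ such that $G$ is conjugate into $\wh C_I$. We call it the {\it support} of $G$. A set $I$ is {\it irreducible} if it is not the disjoint union of two non-empty commuting subsets.

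Let $\lk(v)$ be the set of labels other than $v$ which commute with $v$, and let $\st(v)=\lk(v)\cup\{v\}$. The group $\wh C$ is the profinite amalgamated product of $\wh C_{\st(v)}$ and $\wh C_{\cA\setminus\{v\}}$ over $\wh C_{\lk(v)}$. It acts on the associated profinite tree $T_v$, with the conjugates of these groups as vertex and edge stabilizers. We use two facts from \cite{Rib}, Section 4.1. A closed subgroup which fixes two vertices of a profinite tree fixes an edge, and a closed subgroup which acts freely is projective. The argument below is of the kind used in \cite{CPZ} for right-angled Artin groups.

{\bf Lemma 3.3.} {\it Let $G$ be an infinite closed subgroup of $\wh C$ whose support $I$ is irreducible.
\begin{enumerate}
\item Every non-trivial closed normal subgroup of $G$ has support $I$.
\item If $G=AB$, where $A,B$ are commuting non-trivial closed subgroups, then $G$ is projective.
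\end{enumerate}}

{\bf Proof.} We may assume that $I=\cA$. Let $H\subset\wh C_J$ be a closed subgroup with support $J$, where $\emptyset\ne J\ne\cA$. By irreducibility there is $v\notin J$ such that $J\not\subset\lk(v)$. Then $H$ fixes the vertex of $T_v$ with stabilizer $\wh C_{\cA\setminus\{v\}}$ and fixes no edge. So this vertex is its only fixed vertex, and is fixed by the normalizer of $H$. Thus the normalizer of a non-trivial subgroup with proper support has proper support. Part 1 follows.

Let $a\in A\setminus\{1\}$. Its centralizer contains $B$, which has full support, so $\ov{\langle a\rangle}$ has full support. For the same reason, every non-trivial element of $Z_{\wh C}(a)$ generates a closed subgroup of full support. For any $v$, the stabilizers in $T_v$ have proper support, since $\cA$ is irreducible and $|\cA|\ge2$. So $Z_{\wh C}(a)$ acts freely on $T_v$ and is projective. The same holds for $Z_{\wh C}(b)$, $b\in B\setminus\{1\}$.

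Let $A_p,B_p$ be Sylow $p$-subgroups of $A,B$. Then $A_pB_p$ is a Sylow $p$-subgroup of $G$, and it suffices to show that it lies in one of these centralizers. This is clear if $A_p$ or $B_p$ is trivial. Otherwise take $a\in A_p\setminus\{1\}$. The group $\ov{\langle a\rangle}B_p$ is a free pro-$p$ group with non-trivial center, hence is procyclic. So $B_p$ is abelian, and $A_pB_p$ centralizes any $b\in B_p$. \qed

The next lemma is a consequence of Krammer's theorem.

{\bf Lemma 3.4.} {\it Let $A,B$ be commuting infinite subgroups of $N$. Then $AB$ has a finite index subgroup which is cyclic, or is conjugate into $W_X$ for some wide $X$.}

{\bf Proof.} Replace $A,B$ by finite index subgroups so that $AB$ lies in a parabolic subgroup of the least possible rank, say $W_X$ after conjugation. Then $\Gamma_X$ has no spherical component. If $X$ is wide or of type $\tilde A_1$, we are done. So assume that $\Gamma_X$ is connected and non-affine, and work in $W_X$.

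If an infinite subgroup lies in a proper parabolic subgroup, then its normalizer permutes the irreducible components of its parabolic closure. By Proposition 2.1.4, a finite index subgroup of this normalizer lies in a proper parabolic subgroup. Suppose that some $a\in A\setminus\{1\}$ is not essential. Applying this remark to $\langle a\rangle$, we find a finite index normal subgroup $B'$ of $B$ in a proper parabolic subgroup. Applying it to $B'$, which is normal in $AB$, we contradict the minimality of $X$.

So every $a\in A\setminus\{1\}$ is essential. By Krammer's theorem, the infinite group $B$ contains a non-trivial power $a^k$. Then $AB$ centralizes the essential element $a^k$, and is virtually cyclic. \qed

{\bf Proposition 3.5.} {\it Let $G$ be a closed subgroup of $\wh N$. Assume that $\iota(G)$ is conjugate into $\wh C_{I_1}\times\wh C_{I_2}$, where $I_1,I_2$ are disjoint and commute, and that $\pi_{I_1}\iota(G)$ and $\pi_{I_2}\iota(G)$ are infinite. Then $G$ has an open subgroup which is procyclic, or is conjugate into $\ov{W_X}$ for some wide $X$.}

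{\bf Proof.} Since $\wh C=\wh C_0C$, there is $g\in C$ such that $\iota(G)$ is conjugate in $\wh C_0$ into the closure of $C_0\cap gC_{I_1\cup I_2}g^{-1}$. This last group contains $L_1\times L_2$ with finite index, where $L_i=C_0\cap gC_{I_i}g^{-1}$. Replacing $G$ by an open subgroup, we may assume that $\iota(G)$ is conjugate in $\wh C_0$ into $\ov{L_1L_2}$.

By Theorem 2.2, $\pi_{I_2}\rho^+(L_1)$ is trivial. So the infinite group $\pi_{I_2}\iota(G)=\pi_{I_2}\rho^+\iota(G)$ is conjugate into the closure of $\pi_{I_2}\rho^+(L_2)$. Hence $\rho^+(L_2)$ is infinite and, by Theorem 2.2 again, $\rho(L_2)$ is infinite. Similarly $\rho(L_1)$ is infinite. Now $G=\rho\iota(G)$ is conjugate into the closure of $\rho(L_1)\rho(L_2)$, and we apply Lemma 3.4. \qed

{\bf Proof of Theorem 3.1.} Replace $A,B$ by open subgroups contained in $\wh N$, chosen so that the support $I$ of $\iota(AB)$ is minimal. If $I$ is irreducible, then $AB\simeq\iota(AB)$ is projective by Lemma 3.3. Otherwise $I=I_1\sqcup I_2$, with $I_1,I_2$ non-empty and commuting. Both projections of $\iota(AB)$ are infinite, for the kernel of a finite projection would be an open subgroup with smaller support. So Proposition 3.5 applies. It remains to note that a procyclic subgroup of $\wh N$ is torsion free by Corollary 2.5, hence projective. \qed

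\section{Indecomposability}

We can now prove the main result of the paper.

{\bf Theorem 4.1.} {\it Assume that $\Gamma$ is connected and non-spherical.
\begin{enumerate}
\item The group $\wh W$ is indecomposable and has trivial center.
\item Assume that $\Gamma$ is not affine. Let $G$ be a subgroup of $\wh W$ whose closure is open, and let $A$ be a non-trivial subnormal subgroup of $G$. Then $Z_{\wh W}(A)=\{1\}$. In particular, $A$ is indecomposable and $\wh W$ is strongly indecomposable.
\item Assume that $\Gamma$ is not affine. Every finite index subgroup of $W$ contains a finite index normal subgroup $D$ of $W$ such that $W/D$ has a unique minimal normal subgroup, and this subgroup is a direct power of $\Alt_n$ for some $n\ge7$.
\end{enumerate}}

Until the last paragraph of the section, $\Gamma$ is connected, non-spherical, and non-affine. Then $W$ contains a non-abelian free group \cite{Har} and acts faithfully on the quotient $V/V^\perp$ by the radical (Vinberg; see \cite{Kra}, Proposition 6.1.3).

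For $s,t\in S$ there is $w\in W$ such that $|\langle\alpha_s,w\alpha_t\rangle|>1$. Otherwise these products would take finitely many values. Since $W\alpha_s$ and $W\alpha_t$ both span $V$, the group $W$ would then permute a finite spanning set of $V/V^\perp$, and would be finite. We take $q$ so large that, for one such $w$ for each pair $s,t$, the labels of $\alpha_s$ and $w\alpha_t$ are distinct and do not commute. Then
\begin{equation}\label{star}
\text{no set $\st(v)$ contains a non-empty $W$-invariant subset of $\cA$.}
\end{equation}

Let $\cM$ be the set of finite index normal subgroups of $W$ contained in $N$. For $M\in\cM$, the group $\wh W$ acts through $W/M$ on $M\backslash\Phi$ and on $\Hom(M,\Z)$. We first show that these actions detect every element of $\wh W$. We then turn them into actions on the factors of a power of an alternating group.

{\bf Lemma 4.2.} {\it Let $M\in\cM$ and $\beta\in\Phi$. If $u\in\wh M$ acts trivially on $M'\backslash M\beta$ for all $M'\in\cM$ contained in $M$, then $u=1$.}

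{\bf Proof.} These elements $u$ form a closed normal subgroup $K$ of $\wh M$. As $\wh N$ is torsion free, it suffices to show that $K$ is finite, so we may replace $M$ by a smaller element of $\cM$. Choose it so that the support $I$ of $\iota(\wh M)$ is minimal. By \eqref{conj}, $I$ is $W$-invariant.

Suppose that $I$ is not irreducible. By minimality, Proposition 3.5 applies. Since $W$ is not virtually abelian, $\ov{W_X}$ is open for some wide $X$, and $X\ne S$. But $W_X$ is the stabilizer of the linear form which is $0$ on $\alpha_s$ for $s\in X$ and $1$ on the other simple roots. Reducing this form modulo integers, we see that $W_X=W\cap\ov{W_X}$. So $W_X$ has finite index, which contradicts Proposition 2.1.4. Hence $I$ is irreducible.

The group $K$ lies in the closure of the stabilizer $H$ of $\beta$ in $M$. Let $v$ be the label of $\beta$, and let $wo$ be a chamber at which $\beta$ is flippable. For $h\in H$, the element $\iota(w)^{-1}\iota(h)\iota(w)$ is the product of the labels along a path from $wo$ to $hwo$. It lies in $C_{\lk(v)}$ by \eqref{carrier}. So the support of $\iota(K)$ is contained in $\lk(v)$, and differs from $I$ by \eqref{star}. Lemma 3.3.1 gives $K=\{1\}$. \qed

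The oriented edge $(w,ws)$ of the Cayley graph of $W$ is said to be {\it dual} to the root $w\alpha_s$. The opposite edge is dual to the opposite root. Note that $-\beta\notin N\beta$, since $q\ge5$, and that no two roots of $\pm N\beta$ cross, since they have the same label. For $M\in\cM$ and $m\in M$, let $[\beta]_M(m)$ be the number of edges dual to $M\beta$, minus the number of edges dual to $-M\beta$, in a path from $1$ to $m$. This defines $[\beta]_M\in\Hom(M,\Z)$, and $w[\beta]_M=[w\beta]_M$ for $w\in W$. The use of walls to produce cyclic and free quotients of finite index subgroups of Coxeter groups goes back to \cite{Gon} and \cite{MarVin}.

{\bf Lemma 4.3.} {\it There is $M_0\in\cM$ with the following property. Let $M\in\cM$ be contained in $M_0$ and let $\beta\in\Phi$. Then $N\beta\ne M\beta$, and for each $\gamma\in N\beta\setminus M\beta$ there is an epimorphism from $M$ onto the free group of rank two whose exponent sums are $[\beta]_M$ and $[\gamma]_M$.}

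{\bf Proof.} The group $N$ is not metabelian. By Lemma 4.2, we can choose $M_0$ so that the permutation group induced by $N$ on $M_0\backslash N\beta$ is not metabelian for each simple root $\beta$, hence for each root. The same then holds for $M\backslash N\beta$.

Remove from the Cayley graph of $W/M$ the edges dual to $\pm N\beta$. By \eqref{carrier}, the edges dual to a given orbit $M\gamma\subset N\beta$ have their origins in a same component of what remains, and similarly for their ends. So we obtain a finite connected multigraph $\Delta$ whose vertices are these components and whose edge set is $M\backslash N\beta$. The group $N\langle r_\beta\rangle$ acts on $\Delta$. It is transitive on the edges and reverses one of them, so it is transitive on the vertices.

We claim that $\Delta$ remains connected when two edges are removed. This is clear if it has one vertex. Otherwise it is obtained from a connected vertex-transitive simple graph by repeating all the edges the same number of times. By a theorem of Mader (\cite{GodRoy}, Lemma 3.3.3), the edge connectivity of such a graph equals its valence. If the valence of $\Delta$ were at most $2$, then $\Delta$ would be an edge or a cycle, and its automorphism group would be metabelian. This proves the claim.

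Now record, along a path from $1$ to $m\in M$, a letter $f_1^{\pm1}$ for each edge dual to $\pm M\beta$ and a letter $f_2^{\pm1}$ for each edge dual to $\pm M\gamma$. The boundary of a dihedral relation meets at most one of these walls, twice and in opposite directions. So we obtain a homomorphism from $M$ to the free group on $f_1,f_2$. By the claim, the Cayley graph of $W/M$ is still connected without the edges dual to $\pm M\beta$ and $\pm M\gamma$. Hence the image contains $f_1$ and $f_2$. \qed

{\bf Lemma 4.4.} {\it The group $\wh W$ has no non-trivial finite normal subgroup.}

{\bf Proof.} Let $H$ be a finite normal subgroup. By \cite{Par}, Proposition 4.3, we have $H\cap W=\{1\}$. As $W$ has finitely many conjugacy classes of torsion elements, there is $M\in\cM$ such that $W\cap H\wh M$ is torsion free. Its completion $H\wh M$ is torsion free by Corollary 2.5, so $H=\{1\}$. \qed

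We say that $u\in\wh W$ {\it moves} $[\beta]_M$ if $u[\beta]_M\ne\pm[\beta]_M$.

{\bf Proposition 4.5.} {\it Let $u\in\wh W\setminus\{1\}$, let $M\in\cM$ be contained in $M_0$, and let $\beta\in\Phi$. Below, $M'$ ranges over the elements of $\cM$ contained in $M$, and $\gamma$ ranges over $M\beta$.
\begin{enumerate}
\item The element $u$ moves $[\gamma]_{M'}$ for some $M'$ and $\gamma$.
\item If $u$ moves $[\beta]_M$, then it moves $[\gamma]_{M'}$ for all $M'$ and $\gamma$.
\end{enumerate}}

{\bf Proof.} The elements which move no $[\gamma]_{M'}$ form a closed subgroup $L$ normalized by $\wh M$. By Lemma 4.3, distinct elements of $M'\backslash M\beta$ give linearly independent homomorphisms. So $L\cap\wh M$ acts trivially on every $M'\backslash M\beta$, and is trivial by Lemma 4.2. Thus $L$ is finite and centralizes $\wh M$. Conversely, an element which centralizes $\wh M$ acts trivially on each $\Hom(M',\Z)$. So $L=Z_{\wh W}(\wh M)$ is normal in $\wh W$, and $L=\{1\}$ by Lemma 4.4. This is Part 1.

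The operator $\sum_{m\in M/M'}m$ on $\Hom(M',\Z)$ commutes with $u$, and sends $[\gamma]_{M'}$ to a positive multiple of the restriction of $[\beta]_M$. Since restriction to $M'$ is injective, Part 2 follows. \qed

{\bf Proposition 4.6.} {\it Let $M\in\cM$ be contained in $M_0$, and let $\beta\in\Phi$. There exist $n\ge7$ and $K\in\cM$, contained in $M$, such that $M/K$ is a minimal normal subgroup of $W/K$ and is a direct power of $\Alt_n$. Moreover, one of its factors $E$ is normalized by no element which moves $[\beta]_M$.}

{\bf Proof.} For odd $n\ge7$, compose an epimorphism given by Lemma 4.3 with
\[
f_1\mapsto(1,2,\dots,n)\,,\qquad f_2\mapsto(1,2,3)\,.
\]
We get an epimorphism $\psi_n:M\to\Alt_n$. For fixed $m\in M$, the permutation $\psi_n(m)$ agrees with the rotation by $[\beta]_M(m)$ outside a set whose size is bounded independently of $n$.

Suppose that $w\in W$ moves $[\beta]_M$. Both $[\beta]_M$ and $w[\beta]_M$ are onto $\Z$, so there is $m\in M$ with $[\beta]_M(m)=0$ and $[\beta]_M(w^{-1}mw)\ne0$. For large $n$, the permutations $\psi_n(m)$ and $\psi_n(w^{-1}mw)$ have different numbers of fixed points. Every automorphism of $\Alt_n$ is induced by $\Sym_n$, so $w$ does not normalize $\Ker\psi_n$. As $W/M$ is finite, a single $n$ works for all such $w$.

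Let $K$ be the intersection of the conjugates of $\Ker\psi_n$ in $W$. Since $\Alt_n$ is simple and non-abelian, $M/K$ is the direct product of the quotients of $M$ by these distinct conjugates. The group $W$ permutes the factors as it permutes the conjugates. Take for $E$ the factor corresponding to $\Ker\psi_n$. \qed

{\bf Proof of Theorem 4.1.} We start with Part 2. Let $a\in A\setminus\{1\}$ and $b\in\wh W\setminus\{1\}$. Applying Proposition 4.5 to $a$ and then to $b$, we find $M\subset M_0$ and $\beta$ such that $\wh M\subset\ov G$ and both $a$ and $b$ move $[\beta]_M$. Let $K$ and $E$ be as in Proposition 4.6, and let $G_1,A_1$ be the images of $G,A$ in $W/K$. The group $G_1$ contains $M/K$, so $E$ and $A_1$ are subnormal in $G_1$.

In a finite group, a non-abelian simple subnormal subgroup either lies in a given subnormal subgroup or centralizes it (\cite{KurSte}, 6.5.2). Since $a$ does not normalize $E$, we have $E\subset A_1$. Since $b$ does not normalize $E$, it does not centralize $A$. Thus $Z_{\wh W}(A)=\{1\}$. A direct factor of $A$ is again subnormal in $G$, so $A$ is indecomposable.

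For Part 3, we may assume that the given subgroup $M_1$ belongs to $\cM$ and is contained in $M_0$. Fix $\beta\in\Phi$. Whether $u$ moves $[\gamma]_M$ depends only on $u\wh M$. By Proposition 4.5 and the compactness of $\wh W\setminus\wh M_1$, there is therefore $M\subset M_1$ in $\cM$ such that each $w\in W\setminus M_1$ moves $[\gamma]_M$ for some $\gamma\in W\beta$. Take $K$ as in Proposition 4.6, and let $D$ be the kernel of the action of $W$ on $M/K$ by conjugation. Each $w\notin M_1$ fails to normalize some factor of $M/K$, so $D\subset M_1$. The group $W/D$ is a group of automorphisms of $M/K$ which contains the inner ones. These form a minimal normal subgroup with trivial centralizer, hence the only minimal normal subgroup.

It remains to prove Part 1 when $\Gamma$ is affine. Then $\wh W=T\rtimes W_0$, where $T=\prod_p\Z_p^d$, $d=|S|-1$, and the finite group $W_0\ne\{1\}$ acts faithfully and absolutely irreducibly on $\Q^d$. So $T$ is its own centralizer, and the center of $\wh W$ is trivial. Suppose that $\wh W=A\times B$ with $A,B$ non-trivial. If $A\cap T$ were trivial, then $A$ would centralize $T$ and hence lie in $T$, which is absurd. So the projection of $A\cap T$ to some $\Z_p^d$ is non-zero. It is $W_0$-invariant, so it spans $\Q_p^d$. As $B$ centralizes it, we have $B\subset T$. By symmetry $A\subset T$, a contradiction. \qed

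\section{Remak decompositions}

A {\it Remak decomposition} of a profinite group is an expression of it as a direct product of finitely many non-trivial indecomposable closed subgroups. An automorphism is {\it central} if it induces the identity on the quotient by the center.

Let $W$ be any Coxeter group. Denote by $W_{X_1},\dots,W_{X_b}$ its non-spherical irreducible components and by $H$ the product of the spherical ones. Choose a Remak decomposition $H=H_1\times\dots\times H_k$. By Theorem 4.1,
\begin{equation}\label{remak}
\wh W=\wh W_{X_1}\times\dots\times\wh W_{X_b}\times H_1\times\dots\times H_k
\end{equation}
is a Remak decomposition.

{\bf Theorem 5.1.} {\it If $\wh W=G_1\times\dots\times G_m$ is a Remak decomposition, then $m=b+k$ and some central automorphism of $\wh W$ sends the factors of \eqref{remak} onto the $G_j$, in some order.}

{\bf Proof.} With Theorem 4.1 at hand, the argument is that of \cite{Par}, Theorem 5.2. Write $P_i=\wh W_{X_i}$, let $Z\subset H$ be the center of $\wh W$, and let $\kappa_j$ be the projection onto $G_j$. The group $P_i\times Z$ is the centralizer of the other factors of \eqref{remak}. So, like $Z$, it is the product of its intersections with the $G_j$. Since $(P_i\times Z)/Z$ is indecomposable, there is an index $j(i)$ such that $\kappa_j(P_i)\subset Z$ for all $j\ne j(i)$. Then $p\mapsto p^{-1}\kappa_{j(i)}(p)$ is a homomorphism from $P_i$ to $Z$, and
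\[
\varphi(p_1\cdots p_bh)=\kappa_{j(1)}(p_1)\cdots\kappa_{j(b)}(p_b)\,h\qquad(p_i\in P_i,\ h\in H)
\]
defines a central automorphism. The group $\varphi(P_i)$ is a direct factor of $\wh W$ contained in $G_{j(i)}$, so it equals $G_{j(i)}$. As the $P_i$ have trivial center, the centralizer of $\varphi(P_1\cdots P_b)$ is both $H$ and the product of the remaining $G_j$. We conclude by applying the Krull--Remak--Schmidt theorem to the finite group $H$. \qed

\section{Virtual decompositions}

Let $W_{X_1},\dots,W_{X_a}$ be the non-spherical and non-affine irreducible components of $W$. The product of the other components has a finite index subgroup isomorphic to $\Z^d$. Following \cite{Par}, we call $d$ the {\it affine dimension} of $W$. Two profinite groups are {\it commensurable} if they have isomorphic open subgroups. Since $\wh\Z$ is decomposable, we keep the factor $\wh\Z^d$ in one piece.

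{\bf Theorem 6.1.} {\it Let $W'$ be a second Coxeter group, with non-spherical and non-affine components $W'_1,\dots,W'_{a'}$ and affine dimension $d'$. Then $\wh W$ and $\wh{W'}$ are commensurable if and only if $a=a'$, $d=d'$ and, after renumbering, $\wh W_{X_i}$ and $\wh{W'_i}$ are commensurable for all $i$.}

{\bf Proof.} The conditions are clearly sufficient. Write $P_i=\wh W_{X_i}$. For the converse, it suffices to show that an open subgroup $U$ of $P_1\times\dots\times P_a\times\wh\Z^d$ determines $d$ and the commensurability classes of the $P_i$, with multiplicities.

By Theorem 4.1.2, the center of $U$ is $U\cap\wh\Z^d\simeq\wh\Z^d$, which gives $d$. The group $U_1=U/Z(U)$ is open in $P_1\times\dots\times P_a$. If $A$ is a normal subgroup of $U_1$, then by Theorem 4.1.2 its projection to $P_i$ is trivial or has trivial centralizer. So the centralizers of the normal subgroups of $U_1$ are exactly the groups $U_1\cap\prod_{i\in J}P_i$, for $J\subset\{1,\dots,a\}$. The minimal non-trivial ones are the groups $U_1\cap P_i$, and $U_1\cap P_i$ is open in $P_i$. \qed

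\end{document}
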